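\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\def\eps{\varepsilon}
\def\rr{\mathbb{R}}
\def\jz{\langle z\rangle}

\title[Heat equations with convection: absence of shocks]{Heat equations with dominant convection: source-type and generic solutions have no shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $\partial_tu-\Delta_xu+\partial_y(u^q)=0$, $(x,y)\in\rr^{N-1}\times\rr$, which governs the large-time behaviour of heat equations with dominant convection, fast or slow. It has no diffusion in the direction of convection, and for $N=1$ every nontrivial nonnegative integrable solution develops shocks. We prove that for $N\ge2$ the source-type solution has no shocks: at each time it is discontinuous at exactly one point, and elsewhere it is smooth where it is positive. We also prove that solutions with generic initial data have no shocks, and hence satisfy the energy identity. As an application, convergence to the source-type solution is shown to be uniform away from one point.
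\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and main results}

\subsection{Source-type solutions}
We are concerned with nonnegative entropy solutions of the \emph{reduced equation}
\begin{equation}\label{eq:R}
\partial_tu-\Delta_xu+\partial_y(u^q)=0\quad\text{in }Q:=(0,\infty)\times\rr^N,
\end{equation}
where the space variable is $z=(x,y)\in\rr^{N-1}\times\rr$. Unless otherwise stated,
\[
N\ge2,\qquad 1-\tfrac1N<q\le2,\qquad q\ne1,\qquad \sigma:=\sgn(q-1).
\]
Entropy solutions have one-sided limits in $y$ at every point; see Section~\ref{sec:entropy}. We say that $u$ \emph{has no shocks} if $y\mapsto u(t,x,y)$ is continuous for a.e.~$(t,x)$. In that case the entropy inequalities are equalities (Lemma~\ref{lem:energy}), and in particular
\begin{equation}\label{eq:energy}
\|u(t_2)\|_{L^2}^2+2\int_{t_1}^{t_2}\|\nabla_xu(t)\|_{L^2}^2\,{\rm d}t=\|u(t_1)\|_{L^2}^2\quad\text{for }0<t_1<t_2.
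\end{equation}

If $q<(N+1)/(N-1)$ and $M>0$, there is exactly one nonnegative entropy solution $U$ with initial datum $M\delta_0$. This was proved by Escobedo, V\'azquez and Zuazua~\cite{EVZ} for $q>1$, and by Endal, Ignat and Quir\'os~\cite{EIQ} for $q<1$. This \emph{source-type} solution is self-similar,
\[
U(t,x,y)=t^{-\alpha}F(xt^{-1/2},yt^{-\beta}),\qquad \alpha=\frac{N+1}{2q},\quad\beta=\alpha-\frac{N-1}2,
\]
with $F\in L^1\cap L^\infty$. When $N=1$ it is an explicit N-wave, which loses all its energy through a shock~\cite{LP,EVZArma,Lau}. For $N\ge2$ there is no formula. Since diffusion does not act in $y$, one might expect a shock again. Our first theorem shows that only one point of it survives.

\begin{theorem}\label{thm:source}
Let $q<(N+1)/(N-1)$. There exists $y_*>0$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item $F$ is radially nonincreasing in $x$, continuous in $\rr^N\setminus\{(0,y_*)\}$, and $C^\infty$ in the set $\mathcal P=\{F>0\}\setminus\{(0,y_*)\}$.
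\item If $q>1$, then $\mathcal P=\rr^{N-1}\times(0,y_*)$. If $q<1$, then $\mathcal P=\{y>y_*,\ |x|<R(y)\}$, where $0<R(y)<\infty$ and $R(y)\to0$ as $y\to y_*^+$.
\item $F$ is discontinuous at $(0,y_*)$. More precisely, for every $C>0$,
\[
F(x,y)\to v_*:=(\beta y_*)^{1/(q-1)}\quad\text{as }(x,y)\to(0,y_*)\text{ with }|x|^2<C\sigma(y_*-y).
\]
\end{enumerate}
In particular, $U$ has no shocks, and $\alpha\int F^2=2\int|\nabla_xF|^2$.
\end{theorem}

\begin{remark}
By (c), the singular point $(0,y_*t^\beta)$ moves with the Rankine--Hugoniot speed of a shock between the states $t^{-\alpha}v_*$ and $0$, although it dissipates no entropy.
\end{remark}

For $q>1$, the boundedness of the support in the direction $y$ goes back to~\cite{EVZ}. To our knowledge, the set of discontinuities of $F$ had not been determined for any $q$ when $N\ge2$.

\subsection{General solutions}
The reason behind Theorem~\ref{thm:source} is that shocks are overdetermined. Since $\nabla_xu\in L^2$, a shock has to be flat, and so its speed cannot depend on $x$. But this speed is dictated by the states which flow into the shock. We turn this observation into a proof in two situations. The first one involves a monotonicity condition.

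\begin{theorem}\label{thm:monotone}
Let $u$ be the entropy solution of~\eqref{eq:R} with datum $0\le u_0\in L^1(\rr^N)$, where
\begin{equation}\label{eq:H}
u_0(x_1,x_2,\dots,y)\le u_0(2a-x_1,x_2,\dots,y)\quad\text{a.e. in }\{x_1>a\},\text{ for every }a\ge0.
\end{equation}
Then $u$ is continuous in $Q\cap\{x_1>0\}$, and $C^\infty$ in the part of this set where $u>0$.
\end{theorem}

Thus, if $u_0$ is even in one transversal variable $x_1$ and nonincreasing in $|x_1|$, the solution never has shocks. If $u_0$ is supported in $\Omega\times\rr$, with $\Omega$ closed and convex, all discontinuities stay in $\Omega\times\rr$.

The second result needs no structure at all.

\begin{theorem}\label{thm:generic}
Let $j\ge0$ be an integer. The data whose entropy solution has no shocks form a dense $G_\delta$ subset of $\{u_0\in W^{j,1}(\rr^N):u_0\ge0\}$. In particular, generic solutions of~\eqref{eq:R} satisfy the energy identity~\eqref{eq:energy} for all times.
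\end{theorem}

\begin{remark}
(a) For $N=1$ the only datum with this property is $u_0=0$, since $\|u(t)\|_{L^2}\to0$.

\noindent(b) The theorem also holds for data of any sign for the Burgers equation with transverse viscosity, $\partial_tu+u\partial_yu=\Delta_xu$; see Remark~\ref{rk:burgers}.
\end{remark}

The entropy theory for~\eqref{eq:R} started in~\cite{EVZTams}; see also~\cite{CP,Pan}. For the Burgers flux, Citti, Pascucci and Polidoro~\cite{CPP} proved that \emph{classical} solutions are $C^\infty$ where $\partial_xu\ne0$; see also~\cite{Pas}. The main difficulty in Theorem~\ref{thm:monotone} comes before that stage, since the solution may a priori be discontinuous. Collot, Ghoul and Masmoudi~\cite{CGM} constructed symmetric solutions whose gradient blows up. They noted that tilted plane waves feel a viscosity, and asked both about the generic behaviour and about the set of jumps after blow-up. Theorem~\ref{thm:generic} shows that generically no shock front emerges. It does not say that solutions remain smooth, and Theorem~\ref{thm:source} exhibits a singularity which is not a shock.

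\subsection{Application to large-time behaviour}
Let $u$ be the solution of
\begin{equation}\label{eq:full}
\partial_tu-\Delta_xu-\partial_y^2u+\partial_y(u^q)=0\quad\text{in }Q,\qquad 0\le u(0)\in L^1\cap L^\infty,\quad \int u(0)=M>0.
\end{equation}
If $q<1+1/N$, then $\|u(t)\|_{L^\infty}\le Ct^{-\alpha}$ and
\begin{equation}\label{eq:Lp}
t^{\alpha(1-1/p)}\|u(t)-U(t)\|_{L^p}\to0\quad\text{as }t\to\infty,\qquad 1\le p<\infty;
\end{equation}
see~\cite{EVZ,EIQ}. We can now settle the case $p=\infty$.

\begin{theorem}\label{thm:asymp}
Let $q<1+1/N$ and let $u$ solve~\eqref{eq:full}. Then $t^\alpha\|u(t)-U(t)\|_{L^\infty}\ge v_*/2$ for all $t>0$. However, for every $\delta>0$, as $t\to\infty$,
\[
t^\alpha\sup\big\{|u-U|(t,x,y):\ |x|t^{-1/2}+|yt^{-\beta}-y_*|\ge\delta\big\}\to0.
\]
Moreover, $t^\alpha\|u(t)\|_{L^\infty}\to\|F\|_{L^\infty}$ and $t^\alpha\int_t^\infty\|\partial_yu(s)\|_{L^2}^2\,{\rm d}s\to0$.
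\end{theorem}

Since $t^\alpha\|u(t)\|_{L^2}^2\to\|F\|^2_{L^2}$, diffusion in $y$ accounts for a vanishing fraction of the loss of energy. For $N=1$ it accounts for all of it.

\subsection{Some open problems}

\noindent\textsc{All data. } We do not know whether some nonnegative integrable solution of~\eqref{eq:R} has shocks when $N\ge2$. Integrability matters, as the solutions independent of $x$ show.

\noindent\textsc{The size of the singular set. } Theorem~\ref{thm:source} suggests that generic solutions have only isolated discontinuities at each time. Our proof of Theorem~\ref{thm:generic} gives no such information.

\subsection{Organization of the paper}
Section~\ref{sec:entropy} collects the basic estimates and proves a two-point inequality which is used in both of the situations above. Theorem~\ref{thm:monotone} is proved in Section~\ref{sec:monotone}, and is applied to source-type solutions in Section~\ref{sec:source}. Section~\ref{sec:generic}, which depends only on Section~\ref{sec:entropy}, deals with generic data. The large-time behaviour is treated in Section~\ref{sec:asymp}.

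%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Entropy solutions and their jumps}\label{sec:entropy}

We write $d=N-1$. The operators $\nabla$, $\dv$, $\Delta$ act on $x$ only, and $\Gamma$ is the heat kernel of $\rr^d$. From now on we replace $y$ by $\sigma y$. The flux then becomes $f(u)=\sigma u^q$, which is convex in both ranges of $q$.

\subsection{Entropy solutions}
A bounded function $0\le u\in C([0,\infty);L^1(\rr^N))$ is an \emph{entropy solution} if $\nabla u\in L^2_{\rm loc}(Q)$ and, for all smooth convex $\Theta$,
\begin{equation}\label{eq:entropy}
\partial_t\Theta(u)+\partial_y\int_0^u\Theta'f'-\Delta\Theta(u)+\Theta''(u)|\nabla u|^2\le0\quad\text{in }\mathcal D'(Q).
\end{equation}
We use the following known facts~\cite{EVZTams,CP,Pan,EIQ}. Each datum $0\le u_0\in L^1\cap L^\infty$ has a unique entropy solution. The flow conserves mass, is an $L^1$-contraction, and satisfies $\|u(t)\|_{L^\infty}\le Ct^{-\alpha}\|u_0\|_{L^1}^{1/q}$. It therefore extends to all nonnegative integrable data, with solutions which are bounded for $t\ge\tau>0$.

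Let $0\le u_0\le K$. By the usual compactness argument, uniqueness and conservation of mass, $u$ is the limit in $C([0,T];L^1)$, as $\eps\to0^+$, of the smooth solutions $u^\eps$ of
\begin{equation}\label{eq:approx}
\partial_tu+\partial_yf_\eps(u)=\Delta u+\eps\partial_y^2u,\qquad f_\eps(v)=f(v+\eps)-f(\eps).
\end{equation}
As datum we take $u_0$ if it is smooth with bounded derivatives, and otherwise its convolution with the heat kernel of $\rr^N$ at time $\eps$. Since $q\le2$, we have $f_\eps''\ge c_0>0$ on $[0,K]$ for $\eps\le1$. Put
\[
b=f_\eps'(u^\eps),\qquad L=\partial_t+b\partial_y-\Delta-\eps\partial_y^2.
\]
Then $Lu^\eps=0$, and the first derivatives of $u^\eps$ solve the \emph{linearised equation}
\begin{equation}\label{eq:lin}
Lw+b_yw=0.
\end{equation}
Constants never depend on $\eps$. We denote $\bar u_h(t,x,y)=\frac1h\int_y^{y+h}u(t,x,y')\,{\rm d}y'$.

\begin{lemma}\label{lem:basic}
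For $t\ge\tau>0$ and $0<h\le1$, the function $u=u^\eps$ satisfies, with $C=C(K,\tau)$:
\begin{enumerate}[{\rm (a)}]
\item \textup{(Ole\u{\i}nik estimate)} $u_y\le C$, and hence
\begin{equation}\label{eq:sandwich}
\bar u_h(t,x,y)-Ch\le u(t,x,y)\le\bar u_h(t,x,y-h)+Ch.
\end{equation}
\item \textup{(Transversal decay)} $\int u\,{\rm d}y$ solves the heat equation, and $u^2\le C\int u\,{\rm d}y$.
\item \textup{(Regularity of averages)} $|\nabla\bar u_h|\le Ch^{-1/2}$ and $|\partial_y\bar u_h|\le K/h$. Moreover, $\bar u_h$ has a modulus of continuity in $t$ which depends only on $K,\tau,h$.
\end{enumerate}
The same holds if the viscosity $\eps$ in~\eqref{eq:approx} is replaced by any $\nu\in(0,1]$.
\end{lemma}

\begin{proof}
We have $Lu_y=-f_\eps''(u)u_y^2\le-c_0u_y^2$, so that $u_y\le1/(c_0t)$. Part (b) follows by integrating in $y$ and using (a). Finally, $|(\partial_t-\Delta-\eps\partial_y^2)\bar u_h|\le C/h$. Duhamel's formula on an interval of length $\min\{h,\tau\}$ gives the gradient bound, and then also the modulus in time.
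\end{proof}

Consequently the averages $\bar u^\eps_h$ converge locally uniformly in $Q$. This defines the entropy solution $u(t,x,\cdot)$ for \emph{every} $t>0$ and $x$, as a function with $u_y\le C$. Its left and right limits
\[
u_l=\inf_{0<h\le 1}\big(\bar u_h(t,x,y-h)+Ch\big),\qquad u_r=\sup_{0<h\le1}\big(\bar u_h(t,x,y)-Ch\big)
\]
are, respectively, upper and lower semicontinuous in $Q$. By~\eqref{eq:sandwich}, for every $p\in Q$,
\begin{equation}\label{eq:relaxed}
u_r(p)\le\liminf_{\eps\to0,\,p'\to p}u^\eps(p')\le\limsup_{\eps\to0,\,p'\to p}u^\eps(p')\le u_l(p).
\end{equation}
In particular, $u$ is continuous at $p$ in all the variables if and only if the \emph{jump} $u_l(p)-u_r(p)$ vanishes.

The next lemma is a commutator argument in the style of~\cite{CET}.

\begin{lemma}\label{lem:energy}
If $u$ has no shocks, then equality holds in~\eqref{eq:entropy}, and $u$ satisfies~\eqref{eq:energy}.
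\end{lemma}

\begin{proof}
Let $e_h=\overline{f(u)}_h-f(\bar u_h)$. We multiply $\partial_t\bar u_h-\Delta\bar u_h+\partial_y\overline{f(u)}_h=0$ by $\phi\,\Theta'(\bar u_h)$, with $\phi\in C_{\rm c}^\infty(Q)$. This gives the entropy equality for $\bar u_h$, up to the error
\[
\iint_Qe_h\,\partial_y\big(\phi\,\Theta'(\bar u_h)\big).
\]
By Lemma~\ref{lem:basic}(a), $\int|\partial_y(\phi\,\Theta'(\bar u_h))|\,{\rm d}y$ is bounded uniformly in $(h,t,x)$. For a.e.~$(t,x)$, $e_h\to0$ locally uniformly in $y$. Hence the error tends to zero. The other terms converge because $\nabla\bar u_h\to\nabla u$ in $L^2_{\rm loc}$. Taking $\Theta(u)=u^2$ and letting the support of $\phi$ grow, we obtain~\eqref{eq:energy}.
\end{proof}

\subsection{A two-point inequality}
We now show that a positive solution of the linearised equation has to concentrate wherever $u$ drops. Let $u=u^\eps$. For $y<y'$ we write, omitting $(t,x)$,
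\[
D=u(y)-u(y'),\qquad [w]=\int_y^{y'}w,\qquad
\mathcal M=\partial_t+b(y)\partial_y+b(y')\partial_{y'}-\Delta-\eps(\partial_y+\partial_{y'})^2.
\]

\begin{lemma}\label{lem:two}
Let $B\subset\rr^d$ be open, let $J$ be an open interval, and let $\kappa>0$, $\ell\ge0$. Let $w$ be a smooth solution of~\eqref{eq:lin} with $w\ge\Theta(u)$ in $(t_0,t_1]\times B\times J$, where $\Theta\ge0$ is smooth and convex, and $\Theta\ge\kappa$ on $[\ell,\infty)$. Let $\eta(t,x,y,y')\ge\ell$ satisfy $\mathcal M\eta\ge0$, and $\eta\ge K$ if $x\in\partial B$, $y\in\partial J$ or $y'\in\partial J$. Then
\[
c_0\kappa(t-t_0)(D-\eta)\le[w]\quad\text{for }t\in(t_0,t_1],\ x\in B,\text{ and }y<y'\text{ in }J.
\]
\end{lemma}

\begin{proof}
For any smooth $g$ we have $\mathcal M[g]=[Lg+b_yg]$. Hence $\mathcal M[w]=0$ and, since $D=[-u_y]$, also $\mathcal MD=0$. As $L\Theta(u)\le0$,
\[
\mathcal M[\Theta(u)]\le[b_y\Theta(u)]=-\int_{u(y')}^{u(y)}\Theta f_\eps''\le-c_0\kappa(D-\ell)\quad\text{if }D\ge\ell.
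\]
The function $\Psi=c_0\kappa(t-t_0)(D-\eta)-[w-\Theta(u)]$ is bounded above. It is nonpositive on the parabolic boundary, which includes the diagonal $y=y'$. Where $\Psi>0$ we have $D>\eta\ge\ell$, and hence $\mathcal M\Psi\le0$. The maximum principle gives $\Psi\le0$.
\end{proof}

We need a local version. Let $\mathcal C_r(t,z)=(t-r^2,t]\times(z+(-r,r)^N)$, $r\le1$. Assume that $w\ge\kappa$ and $|b|\le b_0$ in $\mathcal C_r(t,x,\hat y)$. Then, for $y<y'$ within distance $r/2$ of $\hat y$,
\begin{equation}\label{eq:local}
u(t,x,y)-u(t,x,y')\le Ce^{-\mu/4}+\frac{C\mu}{\kappa r^2}\int_y^{y'}w(t,x,\cdot)\quad\text{for all }\mu\ge1+b_0.
\end{equation}
Indeed, move $(x,\hat y)$ to the origin and apply the lemma on a time interval of length $r^2/(8\mu)$, with $\Theta\equiv\kappa$, $\ell=0$ and
\[
\eta=K\sum_{\xi\in\{\pm x_i,\pm y,\pm y'\}}\exp\big(\mu(\xi/r-1)+2\mu^2(t-t_0)/r^2\big).
\]

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
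\section{Monotone solutions are smooth}\label{sec:monotone}

We begin with a Bernstein estimate. The auxiliary function is a pointwise version of the functionals used for kinetic equations by H\'erau and Villani~\cite{Vil}.

\begin{lemma}\label{lem:bern}
Let $u=u^\eps$, $j\ge1$ and $r\le1$. Assume that, in $\mathcal C_{2r}$, we have $u\ge\kappa$, $-u_{x_1}\ge\kappa$, and that the space derivatives of orders $1,\dots,j$ are bounded by $\Lambda\ge1$. Then those of order $j+1$ are bounded in $\mathcal C_r$ by $C(\Lambda/r)^\gamma$, where $C$ and $\gamma\ge1$ depend only on $j,\kappa,K,q,N$.
\end{lemma}

\begin{proof}
We denote by $P$ any quantity of the form $C(\Lambda/r)^\gamma$. Let $W$ be the vector of all space derivatives of order $j$. Put $n=\nabla W$, $n_1=\partial_{x_1}\partial_y^ju$ and $p=\partial_y^{j+1}u$. Every derivative of order $j+1$ other than $p$ is a component of $n$. Differentiating $Lu=0$, we find
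\[
|LW|\le P,\qquad |Lp|+|Ln|\le P(1+|p|+|n|),\qquad |Ln_1+b_{x_1}p|\le P(1+|n|),
\]
and $-b_{x_1}\ge c_0\kappa$. Let $\chi$ be a standard cut-off, equal to $1$ in $\mathcal C_r$ and to $0$ on the parabolic boundary of $\mathcal C_{2r}$. Write $\tilde\nabla=(\nabla,\sqrt\eps\,\partial_y)$, and $\hat p=\chi^2|p|$, $\hat n=1+|n|$, $G_p=\chi^3|\tilde\nabla p|$, $G_n=\chi|\tilde\nabla n|$. The rule $L(gh)=gLh+hLg-2\tilde\nabla g\cdot\tilde\nabla h$ gives
\begin{align*}
L(\chi^6p^2)&\le-G_p^2+P(\hat p^2+\hat n^2),\\
L(-\chi^4pn_1)&\le-c_0\kappa\hat p^2+2G_pG_n+P\hat pG_n+P\hat n(\hat n+\hat p+G_p),\\
L(\chi^2|n|^2)&\le-G_n^2+P\hat n(\hat n+\hat p),\\
L|W|^2&\le-\hat n^2+P.
\end{align*}
Let $\Phi=A_1^{-1}\chi^6p^2-\chi^4pn_1+A_2\chi^2|n|^2+A_3|W|^2$. We choose $A_1$, then $A_2$, then $A_3$, large and of the form $P$. By Young's inequality, $L\Phi\le P$ and $\Phi\ge(2A_1)^{-1}\chi^6p^2+\chi^2|n|^2$. The maximum principle yields $\Phi\le P$.
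\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
Let $u^a$ denote the reflection of $u$ in $\{x_1=a\}$. By Kato's inequality for~\eqref{eq:approx} in the half-space,
\begin{equation}\label{eq:half}
t\mapsto\int_{\{x_1>a\}}(u-u^a)^+(t)\quad\text{is nonincreasing,}
\end{equation}
and this passes to the limit. Hence~\eqref{eq:H} is preserved in time, and we may assume that $u_0\le K$. The heat flow also preserves~\eqref{eq:H}. Therefore $\omega:=-\partial_{x_1}u^\eps\ge0$ for $x_1\ge0$. We write $u$ for $u^\eps$ in the estimates below.

\smallskip
\noindent(i) \emph{Strict monotonicity.} Fix $\tau,T,a,\ell>0$. We claim that, for some $c>0$,
\begin{equation}\label{eq:strict}
\omega\ge c(u-\ell)^+\quad\text{if }2\tau\le t\le T,\ x_1\ge a.
\end{equation}
By Lemma~\ref{lem:basic}(b), there is $R>a$ such that $u\le\ell$ for $x_1\ge R$ and $t\in[\tau,T]$. With $\Gamma_1$ the one-dimensional heat kernel, let
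\[
\phi(t,x_1)=\Gamma_1(t-\tau,x_1-R-1)-\Gamma_1(t-\tau,x_1+R+1).
\]
In $(\tau,T]\times\{0<x_1<R\}$ we have $\phi>0$ and $L(\phi(u-\ell))=2\phi_{x_1}\omega\le C_1\omega$. Where $u>\ell$ we also have $L\omega=-f_\eps''(u)u_y\omega\ge-C_1\omega$. Thus $\phi(u-\ell)-e^{2C_1t}\omega$ is a subsolution of $L$ where it is positive. It is nonpositive on the parabolic boundary, hence everywhere, and~\eqref{eq:strict} follows.

\smallskip
\noindent(ii) \emph{Continuity.} Choose a smooth convex $\Theta$ with $c(v-2\ell)^+\le\Theta(v)\le c(v-\ell)^+$. We apply Lemma~\ref{lem:two} with $w=\omega$, $B=\{x_1>a\}$, $J=\rr$, $\kappa=c\ell$, with $3\ell$ in place of $\ell$, and
\[
\eta=3\ell+Ke^{\mu^2(t-t_0)-\mu(x_1-a)}.
\]
Take $\mu$ so large that $\mu^{-2}\le\tau$ and $Ke^{1-\mu a}\le\ell$, and let $t-t_0=\mu^{-2}$. By Lemma~\ref{lem:basic}(c),
\[
u(t,x,y)-u(t,x,y+h)\le4\ell+Ch|\nabla\bar u_h|\le4\ell+C\sqrt h\quad\text{if }3\tau\le t\le T,\ x_1\ge2a.
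\]
Letting $\eps\to0$, then $h\to0$, and then $\ell\to0$, we see that the entropy solution has no jumps in $\{x_1>0\}$. By~\eqref{eq:relaxed}, the approximations converge locally uniformly there.

\smallskip
\noindent(iii) \emph{Lipschitz bound.} Consider a point with $x_1>0$ at which the limit is positive. By (i) and (ii), it lies in the interior of a cylinder $\mathcal C$ where $u\ge\kappa$ and $\omega\ge\kappa$, for some $\kappa>0$ and all small $\eps$. Let $\mathcal C_{4r}(p)\subset\mathcal C$ and $\Lambda=1+\sup_{\mathcal C_{4r}(p)}|u_y|$.

We have $|(\partial_t-\Delta-\eps\partial_y^2)u|\le C\Lambda$ in $\mathcal C_{4r}(p)$. The interior gradient estimate for the heat equation in the variables $(x,y/\sqrt\eps)$, at scale $\min\{r,\Lambda^{-1/2}\}$, gives $|\nabla u|\le C\sqrt\Lambda/r$ in $\mathcal C_{2r}(p)$. By Lemma~\ref{lem:bern}, $|u_{yy}|\le C(\Lambda/r)^{2\gamma}$ in $\mathcal C_r(p)$. We now use~\eqref{eq:local} with $w=\omega$, $y'-y=h:=\frac12(r/\Lambda)^{2\gamma}$ and $\mu=1+b_0+4\log(1/h)$. This yields
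\[
-u_y(p)\le\frac Dh+C\le Cr^{-3}\sqrt\Lambda\,\big(1+\log(\Lambda/r)\big).
\]
Together with Lemma~\ref{lem:basic}(a), this gives $1+|u_y(p)|\le Cr^{-4}\Lambda^{3/4}$.

Let $\varrho(p)=\sup\{\varrho:\mathcal C_\varrho(p)\subset\mathcal C\}$ and $\Lambda_*=\sup_{\mathcal C}\varrho^{16}(1+|u_y|)$, which is finite. Taking $r=\varrho(p)/8$ we obtain $\Lambda_*\le C\Lambda_*^{3/4}$. Hence $u_y$, and then $\nabla u$, are locally bounded in $\mathcal C$, uniformly in $\eps$.

\smallskip
\noindent(iv) \emph{Conclusion.} By Lemma~\ref{lem:bern} and induction, all space derivatives are locally bounded, uniformly in $\eps$. The equation then controls the time derivatives.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Source-type solutions have one singular point}\label{sec:source}

Theorem~\ref{thm:monotone} takes care of the points with $x\neq0$. On the axis we use the fact that no mass crosses the hyperplanes $y=\text{const}$ in self-similar variables.

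\begin{proof}[Proof of Theorem~\ref{thm:source}]
(i) \emph{Regularity off the axis.} For $a>0$ we have $\int_{\{x_1>a\}}U(t)\to0$ as $t\to0^+$. By~\eqref{eq:half}, $U(t)$ satisfies~\eqref{eq:H} for all $t>0$, and the same is true in every transversal direction. Hence $F$, and with it $\bar F_h$, $F_l$ and $F_r$, are radially nonincreasing in $x$. By Theorem~\ref{thm:monotone}, $F$ is continuous in $\{x\ne0\}$, and smooth there wherever it is positive. Lemma~\ref{lem:basic}(b) gives $F\le Ce^{-|x|^2/8}$. Since $\bar F_h$ is Lipschitz and integrable,~\eqref{eq:sandwich} shows that $F\to0$ at infinity.

\smallskip
\noindent(ii) \emph{The flux of mass.} Let $H_y(v)=f(v)-\beta yv$. The profile satisfies
\begin{equation}\label{eq:profile}
\partial_y\big(H_y(F)\big)=\Delta F+\tfrac12\dv(xF)\quad\text{in }\mathcal D'(\rr^N).
\end{equation}
Therefore $\int H_y(F)\,{\rm d}x$ is constant in $y$. The constant is zero, because $\int F^q\,{\rm d}x\to0$ and $\liminf|y|\int F\,{\rm d}x=0$ as $|y|\to\infty$. By dominated convergence,
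\[
\int H_y(F_r(x,y))\,{\rm d}x=0\quad\text{for every }y.
\]
If $\sigma y\le0$, this and lower semicontinuity force $F_r(\cdot,y)\equiv0$. If $\sigma y>0$, the convex function $H_y$ vanishes only at $0$ and at $v(y):=(\beta\sigma y)^{1/(q-1)}$, and it is negative in between. Since $F_r(\cdot,y)$ is lower semicontinuous and has its maximum at the origin, the function $g(y):=F_r(0,y)$ satisfies
\begin{equation}\label{eq:gap}
g(y)=0\quad\text{or}\quad g(y)\ge v(y).
\end{equation}

Now $g$ is bounded, right-continuous and not identically zero, and $g(y)-Cy$ is nonincreasing. As $y$ increases within $\{\sigma y>0\}$, it therefore cannot pass from the first alternative in~\eqref{eq:gap} to the second. Moreover, $v(y)\to\infty$ at the right end of $\{\sigma y>0\}$. Hence there is $y_0=\sigma y_*$, with $y_*>0$, such that
\[
\{g>0\}=\{y<y_0,\ \sigma y>0\},\qquad A:=F_l(0,y_0)\ge v(y_0)=v_*.
\]

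\smallskip
\noindent(iii) \emph{Regularity on the axis.} If $g(y)=0$ and $y\ne y_0$, then $F_l(0,y)=0$, so $F$ is continuous at $(0,y)$. Suppose that $g(y)>0$. We have $H_y'(v(y))=|q-1|\beta\sigma y>0$. By~\eqref{eq:gap} and lower semicontinuity, $F$ and $H'_y(F)$ lie between positive constants near $(0,y)$. There~\eqref{eq:profile} is a uniformly parabolic quasilinear equation in divergence form for $H_y(F)$, with $y$ as time and with smooth structure. As $\nabla F\in L^2_{\rm loc}$, the classical theory~\cite{LSU} shows that $F$ is smooth. This proves (a).

\smallskip
\noindent(iv) \emph{The singular point.} Let $F^\varrho(x,y)=F(\varrho x,y_0+\varrho^2y)$. As $\varrho\to0$, we have $F^\varrho\le A+o(1)$ on compact sets, and $F^\varrho(0,-1/2)\to A$. We claim that $F^\varrho(\cdot,-1)\to A$ uniformly in each ball $\{|x|\le R\}$.

If not, radial monotonicity and the Ole\u{\i}nik estimate give $\delta\in(0,A/2)$ and a sequence $\varrho\to0$ such that $F^\varrho\le A-\delta$ for $|x|\ge R$, $-1\le y<0$. We use Hopf's barrier
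\[
\psi=e^{-\mu\chi}-e^{-9\mu R^2},\qquad \chi=|x-2Re_1|^2+144R^2(y+\tfrac12)^2,
\]
in $\Omega=\{\chi<9R^2,\ |x|<R\}$. On $\partial\Omega$ we have $F^\varrho+\delta\psi\le A+o(1)$, while $\psi(0,-1/2)>0$. So, for small $\varrho$, the function $F^\varrho+\delta\psi$ has an interior maximum, at which $F^\varrho\ge A-\delta$. The profile is smooth at that point, and~\eqref{eq:profile} gives $\Delta\psi\le C|\psi_y|+O(\varrho^2)$, with $C$ independent of $\mu$. Since $|x-2Re_1|\ge R$ in $\Omega$, this is false if $\mu$ has been fixed large. The claim is proved.

Thus $F\to A$ in the paraboloids of (c). In particular, $F^\varrho\to A\mathbf 1_{\{y<0\}}$ a.e. Passing to the limit in the rescaled form of~\eqref{eq:profile}, we get $\partial_y(H_{y_0}(A)\mathbf 1_{\{y<0\}})=0$. Hence $A=v_*$, which proves (c).

\smallskip
\noindent(v) \emph{The positivity set for $q>1$.} Near a zero of $F$ with $0<y<y_*$, the function $W=\beta yF-F^q$ is comparable to $F$. It solves $-W_y=\dv(a_1\nabla W+a_2W)$, with $a_1,a_2$ bounded and $a_1\ge c>0$. By Harnack's inequality~\cite{AS} and continuity, the zero set of $F(\cdot,y)$ is open and closed. It is empty because $g(y)>0$.

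\smallskip
\noindent(vi) \emph{The positivity set for $q<1$.} In this step we return to the original orientation of $y$. Since $x\cdot\nabla F\le0$, the function $\pi=F^{1-q}$ satisfies, in $\mathcal P$,
\begin{equation}\label{eq:pressure}
(q-\beta y\pi)\pi_y\le\pi\Delta\pi+\tfrac q{1-q}|\nabla\pi|^2+\alpha\pi^2.
\end{equation}
Suppose that $\pi\le\delta$ in $\Omega=\{x_1\ge a,\ y_*\le y\le y_1\}$, where $a>0$, $\delta\le1$ and $\beta y_1\delta\le q/2$. For $0<\gamma\le1$ let $h(\xi)=\gamma\log(1+e^{\xi/\gamma})$, so that $h'\le1$, $hh''\le h'$ and $h\le(h+\gamma)h'$.

By the Gaussian decay of $\pi$, the function $h^{-1}(\pi)+x_1-k(y-y_*)$ attains its maximum over $\Omega\cap\mathcal P$, unless this set is empty. If $x_1>a$ at the maximum, then $\pi_y\ge kh'$, $|\nabla\pi|=h'$ and $\Delta\pi\le h''$ there. This contradicts~\eqref{eq:pressure} for $k=k(q,N)$ large. So the maximum is attained on $\{x_1=a\}$, and it is at most $a+\delta$. Letting $\gamma\to0$, we find
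\[
\pi\le\big(a+\delta+k(y-y_*)-x_1\big)^+\quad\text{in }\Omega.
\]
For any $y_1$ our assumption holds with $a$ large, whence $R(y)<\infty$. By continuity it holds with arbitrarily small $a$ and $\delta$ if $y_1$ is close to $y_*$, whence $R(y)\to0$. This proves (b). The last statement of the theorem follows from Lemma~\ref{lem:energy}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Generic solutions have no shocks}\label{sec:generic}

The idea is the following. If a shock survives small perturbations of the datum, it has to stay flat, so its displacement has zero $x$-gradient. On the other hand, a perturbation proportional to $e^{kx_1}$ displaces it by an amount proportional to $e^{kx_1/(1+t)}$, up to powers of $k$. If the shock lies over an open set of $(t,x)$, this is a contradiction for large $k$. But it might lie over a Cantor set of positive measure, where a zero gradient says little. Steps (vi)--(ix) deal with this difficulty.

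\begin{proof}[Proof of Theorem~\ref{thm:generic}]
(i) \emph{Reduction to density.} Let $A_n(u_0)$ be the compact set of those $(t,x)$ with $1/n\le t\le n$ and $|x|\le n$ such that $u_l-u_r\ge1/n$ for some $|y|\le n$. Let $u_{0,i}\to u_0$ in $L^1$. By Lemma~\ref{lem:basic}, the averages of the corresponding solutions converge locally uniformly, and~\eqref{eq:sandwich} gives $\limsup_iA_n(u_{0,i})\subset A_n(u_0)$. So $u_0\mapsto|A_n(u_0)|$ is upper semicontinuous. The data without shocks thus form the $G_\delta$ set $\bigcap_{n,i}\{|A_n|<1/i\}$. It remains to approximate any $0\le\varphi\in C_{\rm c}^\infty(\rr^N)$ by such data.

\smallskip
\noindent(ii) \emph{Random data.} Let $\jz=(1+|z|^2)^{1/2}$. Since $q>1-1/N$, we can fix $m>N$ with $m(1-q)<1$. For $k=0,1,2,\dots$ put
\[
G(t,x)=\Gamma(1+t,x),\qquad \phi_k=c\,e^{kx_1}G(0,x)\langle y\rangle^{-m},\qquad E_k(t,x)=\exp\frac{kx_1+k^2t}{1+t},
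\]
where $c$ is such that $\int\phi_0=1$. Note that $GE_k$ solves the heat equation with datum $\int\phi_k\,{\rm d}y$. We consider the data
\[
u_0^\lambda=\varphi+\delta\jz^{-m}+\sum_{k\ge0}\delta_k\lambda_k\phi_k,\qquad\lambda_k\in(0,1),
\]
with the product Lebesgue measure on the parameters $\lambda=(\lambda_k)$. The $\delta_k>0$ decrease so fast that the series of $|\partial^\gamma\phi_k|$ with these weights is bounded by $C_\gamma\jz^{-m-|\gamma|}$ for each multi-index $\gamma$. If $\delta$ and the $\delta_k$ are small, all these data are close to $\varphi$ in $W^{j,1}$. We will prove that \emph{for a.e.~$\lambda$ there are no shocks}.

We first check that, on each interval $[0,T]$, the approximations satisfy
\begin{equation}\label{eq:b}
u^\eps\ge c\jz^{-m},\qquad |b|\le C\jz,\qquad b_y\le C.
\end{equation}
Since $m(1-q)<1$, the function $\delta e^{-t}(R^2+|z|^2)^{-m/2}$ is a subsolution of~\eqref{eq:approx} for large $R$. This gives the first bound, and then the second. As $Lu^\eps_y\le0$, comparison yields $u^\eps_y\le Ce^{Ct}\jz^{-m-1}$. Therefore $b_y\le C\jz^{m(2-q)-m-1}\le C$.

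\smallskip
\noindent(iii) \emph{The linearised equation.} The function $w_k^\eps=\delta_k^{-1}\partial_{\lambda_k}u^\eps$ solves~\eqref{eq:lin} with datum $\phi_k$. We have
\begin{equation}\label{eq:w}
\int w_k^\eps\,{\rm d}y=GE_k,\qquad w_k^\eps\ge ce^{-Ct}GE_k\,(1+k^2+|z|^2)^{-m/2},
\end{equation}
with constants independent of $k$. Indeed, the last expression is a subsolution of~\eqref{eq:lin}, by~\eqref{eq:b} and because $|\nabla\log(GE_k)|\le k+|x|$.

To pass to the limit we follow particles, as is customary for one-sided Lipschitz fields~\cite{PR}. Let $Z_0=(X_0,Y_0)$ have density $\phi_0$. With independent Brownian motions $B$, $B'$, set
\[
X_t=X_0+\sqrt2B_t,\qquad Y^\eps_t=Y_0+\int_0^tb(s,X_s,Y^\eps_s)\,{\rm d}s+\sqrt{2\eps}B'_t.
\]
Then $w_k^\eps(t)$ is the law of $(X_t,Y_t^\eps)$ weighted by $e^{kX_0\cdot e_1}$. Almost surely, the paths $Y^\eps$ are equicontinuous. By~\eqref{eq:relaxed}, their limit points satisfy $f'(u_r)\le\dot Y\le f'(u_l)$ at $(t,X_t,Y_t)$ for a.e.~$t$. By~\eqref{eq:b}, $f'(u_l(y'))-f'(u_r(y))\le C(y'-y)$ for $y<y'$, so this inclusion has at most one solution forward in time. Hence $Y^\eps\to Y$. Moreover, $Z_t=(X_t,Y_t)$ is determined by $Z_s$ and the increments of $B$ on $[s,t]$, so $Z$ is a Markov process.

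Thus $w_k^\eps(t)$ converges weakly. For $\chi\in C_{\rm c}^\infty(\rr)$, the functions $\int\chi w_k^\eps\,{\rm d}y$ solve heat equations with locally bounded right-hand sides, so they are equicontinuous. Therefore $w_k^\eps(t,x,\cdot)$ converges vaguely, for every $\zeta=(t,x)$ with $t>0$, to a measure $w_k(\zeta;\cdot)$ on $\rr$, which is vaguely continuous in $\zeta$. We write $\rho=w_0$, so that $\rho(t,x;{\rm d}y)\,{\rm d}x$ is the law of $Z_t$. Then $w_k=\theta_k\rho$, where $\theta_k(t,Z_t)=\mathbb E[e^{kX_0\cdot e_1}\mid Z_t]$. By the Markov property,
\begin{equation}\label{eq:mart}
\theta_k(t,Z_t)=\mathbb E\big[\theta_k(t-s,Z_{t-s})\mid Z_t\big],\qquad0<s<t.
\end{equation}

\smallskip
\noindent(iv) \emph{The atoms at a jump.} Fix a bounded interval $J$ with rational endpoints and a rational $j_0>0$. Let $A^\lambda$ be the set of those $\zeta$ for which $u_l-u_r\ge j_0$ at exactly one point $y=S(\zeta)$ of $J$. Every jump is accounted for by some pair $(J,j_0)$. So it suffices to show that $|A^\lambda|=0$ for a.e.~$\lambda$.

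We apply~\eqref{eq:local} around $(\zeta,S(\zeta))$, with $w=w_k^\eps$, with $r$ a small multiple of $1/(1+k)$, and with $\mu$ fixed so that $Ce^{-\mu/4}\le j_0/2$. By~\eqref{eq:w} we may take $\kappa=c(1+k)^{-m}E_k(\zeta)$. Letting $\eps\to0$, and then $y\uparrow S$ and $y'\downarrow S$, we get
\[
c(1+k)^{-m-2}E_k(\zeta)\le w_k(\zeta;\{S\})\le G(\zeta)E_k(\zeta).
\]
In particular $a(\zeta):=\rho(\zeta;\{S\})>0$. The function $\vartheta_k(\zeta):=w_k(\zeta;\{S\})/a(\zeta)=\theta_k(\zeta,S(\zeta))$ satisfies
\begin{equation}\label{eq:atoms}
c(1+k)^{-m-2}\le\vartheta_k/E_k\le C\quad\text{on }A^\lambda,
\end{equation}
locally uniformly in $\zeta$ and with constants independent of $k$.

\smallskip
\noindent(v) \emph{Flatness.} We claim that, for a.e.~$\lambda$ and all $k\ge1$,
\begin{equation}\label{eq:flat}
\text{the approximate derivative of $\vartheta_k$ with respect to $x_1$ vanishes a.e. on }A^\lambda.
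\end{equation}
All the objects involved are Borel in $(\lambda,\zeta)$. By Fubini's theorem we may fix $t$, $k$, and all the parameters other than $\lambda'=(\lambda_0,\lambda_k)$.

The primitive $V^\eps(x,y,\lambda')=\int_{-\infty}^yu^\eps$ solves $V_t+f_\eps(V_y)=\Delta V+\eps V_{yy}$. Hence $LV^\eps_{ee}=-f_\eps''(u^\eps)(V^\eps_{ey})^2\le0$ for every direction $e$ in the variables $(x,y,\lambda')$. So the $V^\eps$ are uniformly semiconcave. Their limit $V$ is semiconcave, and $DV^\eps\to DV$ wherever $V$ is differentiable. For a.e.~$(x,\lambda')$ this is the case for a.e.~$y$. Along such a line, the jump of $DV$ across $y=S$ is
\begin{equation}\label{eq:normal}
\big(0,\ u_r-u_l,\ \delta_0a,\ \delta_ka\vartheta_k\big).
\end{equation}
The $x$-components vanish because $h|\nabla\bar u_h|\le C\sqrt h$.

By Alberti's theorem~\cite{Alb}, the set where a semiconcave function of $n$ variables is not differentiable is covered, up to an $\mathcal H^{n-1}$-null set, by countably many $C^2$ hypersurfaces. At $\mathcal H^{n-1}$-a.e.~point of each of them $V$ is tangentially differentiable, and so any two supergradients differ by a normal vector. Thus~\eqref{eq:normal} is normal. Its $y$-component is not zero, and $\mathcal H^{n-1}$-null sets project onto null sets of $(x,\lambda')$. Therefore $\{(x,\lambda'):(t,x)\in A^\lambda\}$ is, up to a null set, a countable union of measurable sets on each of which $S$ agrees with a $C^2$ function $\tilde S$ such that
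\[
\nabla\tilde S=0,\qquad\partial_{\lambda_0}\tilde S\ne0,\qquad\vartheta_k=\frac{\delta_0\,\partial_{\lambda_k}\tilde S}{\delta_k\,\partial_{\lambda_0}\tilde S}.
\]
The derivatives of the $C^1$ function $\nabla\tilde S$ vanish a.e.~on its zero set. Hence $\nabla\partial_{\lambda_0}\tilde S=\nabla\partial_{\lambda_k}\tilde S=0$ a.e.~on each piece, and~\eqref{eq:flat} follows.

\smallskip
\noindent(vi) \emph{The past of a particle on the shock.} Fix $\lambda$ satisfying~\eqref{eq:flat}, and assume that $|A^\lambda|>0$. Let $\eps_0>0$ be a small constant, depending only on $d$. By Lusin's theorem, $S$ and $a$ are continuous on a compact subset of $A^\lambda$ of positive measure. We localise near one of its density points and use the vague continuity of $\rho$. In this way we find $a_0>0$, a compact interval $J_0$ and a compact set $A\subset A^\lambda\cap\{0<t<T\}$, with $|A|>0$, such that
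\[
S(A)\subset\operatorname{int}J_0,\qquad a\ge(1-\eps_0)a_0\ \text{ on }A,\qquad\rho(\cdot\,;J_0)\le(1+\eps_0)a_0\ \text{ near }A.
\]

For $\zeta=(t,x)\in A$, let $\mathcal K_\zeta^s$ be the law of $Z_{t-s}$ given $Z_t=(x,S(\zeta))$. For each $s$ it is defined for a.e.~$\zeta$, and the statements below are understood in that sense. We compare it with
\[
\Pi_\zeta^s=a_0^{-1}\Gamma(s,x-x')\mathbf 1_{J_0}(y')\rho(t-s,x';{\rm d}y')\,{\rm d}x'.
\]
The joint law of $(Z_{t-s},X_t)$ is $\Gamma(s,x-x')\rho(t-s,x';{\rm d}y')\,{\rm d}x'{\rm d}x$. Hence $(1-\eps_0)\mathbf 1_{J_0}\mathcal K_\zeta^s\le\Pi_\zeta^s$.

If $s$ is small, uniformly on $A$, the mass of $\Pi^s_\zeta$ is at most $1+2\eps_0$, and $\mathcal K_\zeta^s(y'\notin J_0)\le\eps_0$. The latter holds because $|\dot Y|\le C\langle Z\rangle$, so that $Y_{t-s}\notin J_0$ and $Y_t=S(\zeta)$ force $\sup_{[t-s,t]}|X-x|>1$. Given $X_t=x$, this event has probability $o(1)$. We conclude that, in total variation,
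\begin{equation}\label{eq:TV}
\|\mathcal K_\zeta^s-\Pi_\zeta^s\|\le6\eps_0.
\end{equation}
Let $\zeta=(t,x)$ and $\tilde\zeta=(t,\tilde x)$ belong to $A$, with $|x-\tilde x|^2\le s$. Since $\|\partial_{x_1}\Gamma(s)\|_{L^1}=(\pi s)^{-1/2}$, we have $\|\Pi^s_\zeta-\Pi^s_{\tilde\zeta}\|\le(1+\eps_0)\pi^{-1/2}+o(1)$. Therefore, for small $s$,
\begin{equation}\label{eq:overlap}
\text{the measure }\min\{\mathcal K_\zeta^s,\mathcal K_{\tilde\zeta}^s\}\text{ has mass at least }1/2.
\end{equation}

\smallskip
\noindent(vii) \emph{A Lipschitz estimate along the shock.} We derive a pointwise inequality of Haj\l asz type~\cite{Haj}. Given $k$ and $\ell>0$, let
\[
\Phi(v)=\frac v{v+\ell},\qquad g=\Phi(\vartheta_k),\qquad W(\zeta)=\int\Phi(\theta_k(\zeta,y))\,\rho(\zeta;{\rm d}y),
\]
with $W=0$ for $t\le0$. The constants in this step do not depend on $k$ or $\ell$. We have $0\le W\le G\le1$, and a direct computation gives
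\[
\Phi(v)-\Phi(v')+\Phi'(v)(v'-v)\ge(\Phi(v)-\Phi(v'))^2\quad\text{for }v,v'\ge0.
\]
Let $\mathcal E_s(t,x)=W(t,x)-(\Gamma(s)*W(t-s))(x)$ and $\Phi_t=\Phi(\theta_k(t,Z_t))$. By~\eqref{eq:mart}, for $0<s<t$,
\[
\mathcal E_s(t,x)=G\,\mathbb E[\Phi_t-\Phi_{t-s}\mid X_t=x]\ge G\,\mathbb E[(\Phi_t-\Phi_{t-s})^2\mid X_t=x].
\]
In particular $\mathcal E_s\ge0$, and
\begin{equation}\label{eq:var}
\mathcal E_s(\zeta)\ge a(\zeta)\int\big(\Phi(\theta_k(t-s,\cdot))-g(\zeta)\big)^2\,{\rm d}\mathcal K_\zeta^s\quad\text{on }A.
\end{equation}

It follows that $\nu=(\partial_t-\Delta)W=\lim_{s\to0}\mathcal E_s/s$ is a nonnegative measure on $\rr^{1+d}$, and $\mathcal E_s=(\Gamma\mathbf 1_{\{0<t<s\}})*\nu$. Let $\mathcal B_\varrho$ denote the balls of the parabolic distance $\max\{|t-t'|^{1/2},|x-x'|\}$. Testing with a cut-off, we get $\nu(\mathcal B_\varrho)\le C\varrho^d$. Moreover, $\mathcal E_s\le Cs\,\nu^*$, where $\nu^*(\zeta)=\sup_\varrho\varrho^{-d-2}\nu(\mathcal B_\varrho(\zeta))$ is the maximal function.

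We combine~\eqref{eq:overlap} and~\eqref{eq:var}, with a dyadic $s$ comparable to $|x-\tilde x|^2$. For nearby points of $A$ outside a null set, this gives
\begin{equation}\label{eq:haj}
|g(t,x)-g(t,\tilde x)|^2\le C|x-\tilde x|^2\big(\nu^*(t,x)+\nu^*(t,\tilde x)\big).
\end{equation}
By the weak type inequality and the bound $\nu(\mathcal B_\varrho)\le C\varrho^d$, we also have, for $R\ge1$ and large $\Lambda$,
\begin{equation}\label{eq:weak}
\big|\mathcal B_{Rr}\cap\{\nu^*>\Lambda^2r^{-2}\}\big|\le C_R\Lambda^{-2}r^{d+2}.
\end{equation}

\smallskip
\noindent(viii) \emph{Propagation of upper bounds.} By Egorov's theorem there is a compact set $A'\subset A$, with $|A'|>0$, on which $|\mathcal B_\varrho(\zeta)\setminus A|=o(\varrho^{d+2})$ uniformly. Let $\mathcal N_\varrho$ be the parabolic $\varrho$-neighbourhood of $A'$. Given $R\ge1$ and $k$, set
\[
r=1/k,\qquad\xi=(-2r^2,Rre_1),\qquad\mathcal Q(\zeta)=\zeta+(-r^2,0)\times(0,r)^d,\qquad I(\zeta)=\essinf_{\mathcal Q(\zeta)\cap A}\vartheta_k.
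\]
We claim that, for $k$ large enough depending on $R$,
\begin{equation}\label{eq:step}
I(\zeta+\xi)\le\frac2{\eps_0}I(\zeta)\quad\text{for all }\zeta\in\mathcal N_r.
\end{equation}
The point is that the constant does not depend on $R$.

Let $\mathcal Q'=\mathcal Q(\zeta)-(2r^2,0)$, and let $\mathcal R$ be the convex hull of $\mathcal Q'$ and $\mathcal Q(\zeta+\xi)$. Then $|\mathcal R\setminus A|=o(r^{d+2})$ as $k\to\infty$, uniformly in $\zeta\in\mathcal N_r$. Take $\ell>I(\zeta)/\eps_0$, and a point $\zeta_1=(t_1,\hat x)\in\mathcal Q(\zeta)\cap A$ with $\vartheta_k(\zeta_1)<\eps_0\ell$ at which~\eqref{eq:mart} and~\eqref{eq:TV} hold for a.e.~small $s$. By Markov's inequality,
\[
\Pi_{\zeta_1}^s\big(\theta_k(t_1-s,\cdot)>\ell\big)\le7\eps_0.
\]
Over each time slice of $\mathcal Q'\cap A$ we have $r^2\le s\le3r^2$, and the measure $\Pi^s_{\zeta_1}$ charges the graph of $S$ with density at least $c_dr^{-d}$. If $\eps_0$ is small enough, it follows that $\vartheta_k\le\ell$, that is, $g\le1/2$, on a subset of $\mathcal Q'\cap A$ of measure at least $|\mathcal Q'|/2$.

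Let $\mathcal Z\subset\mathcal R$ consist of the points outside $A$, the points where $\nu^*>\Lambda^2r^{-2}$, and the exceptional null set of~\eqref{eq:haj}. By~\eqref{eq:weak}, $|\mathcal Z|\le(C_R\Lambda^{-2}+o(1))r^{d+2}$. Consider the segments $\Sigma$ parallel to $e_1$ which cross $\mathcal R$. On $\Sigma\setminus\mathcal Z$ the function $g$ is $C\Lambda/r$-Lipschitz. For a.e.~$\Sigma$, by~\eqref{eq:flat}, its Lipschitz extension to $\Sigma$ has zero derivative a.e.~on $\Sigma\setminus\mathcal Z$. Therefore
\[
\operatorname{osc}_{\Sigma\setminus\mathcal Z}g\le C\Lambda r^{-1}|\Sigma\cap\mathcal Z|.
\]
The mean of the right-hand side over all segments is at most $C_R\Lambda^{-1}+\Lambda\,o(1)$.

We choose $\Lambda$ large, and then $k$ large. Then $|\mathcal Z|\le|\mathcal Q'|/8$, and the oscillation exceeds $1/6$ on at most one eighth of the segments. Consequently $g\le2/3$, that is, $\vartheta_k\le2\ell$, on a subset of $\mathcal Q(\zeta+\xi)\cap A$ of positive measure. This proves~\eqref{eq:step}.

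\smallskip
\noindent(ix) \emph{Conclusion.} Take $k=2^n$. We look for $\zeta\in A'$ such that $\zeta+i\xi\in\mathcal N_r$ for $0\le i\le n$. If this fails, the first point of the chain outside $\mathcal N_r$ belongs to $\mathcal N_{(R+3)r}\setminus\mathcal N_r$. The set of $\zeta$ for which it fails thus has measure at most $n\gamma_n$, where
\[
\gamma_n=\big|\mathcal N_{(R+3)2^{-n}}\setminus\mathcal N_{2^{-n}}\big|.
\]
These shells have bounded overlap, so $\sum\gamma_n<\infty$ and $\liminf n\gamma_n=0$. Hence the required $\zeta$ exists for infinitely many $n$.

For such $n$, if large,~\eqref{eq:step} gives $I(\zeta+n\xi)\le(2/\eps_0)^nI(\zeta)$. On the other hand, $\log E_k$ has bounded oscillation on each box, and it increases by at least $R/(1+T)-C$ at each step of the chain. By~\eqref{eq:atoms},
\[
n\log(2/\eps_0)\ge n\Big(\frac R{1+T}-C\Big)-(m+2)\log(1+2^n)-C,
\]
with $C$ independent of $R$ and $n$. For large $R$ this is a contradiction. Hence $|A^\lambda|=0$.
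\end{proof}

\begin{remark}\label{rk:burgers}
Let $f(u)=u^2/2$ and let the data have any sign. Then we may take $f_\eps=f$, and the bounds for $b$ in~\eqref{eq:b} follow directly from the maximum principle. The smoothing effect follows by comparison with signed solutions. Parts (a) and (c) of Lemma~\ref{lem:basic}, Lemma~\ref{lem:energy} and~\eqref{eq:local} do not use the sign of $u$. The proof above therefore applies, and gives a dense $G_\delta$ subset of $W^{j,1}(\rr^N)$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to large-time behaviour}\label{sec:asymp}

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
The function $u_\lambda(t,x,y)=\lambda^\alpha u(\lambda t,\lambda^{1/2}x,\lambda^\beta y)$ solves~\eqref{eq:full} with viscosity $\nu=\lambda^{1-2\beta}$ in the direction $y$, and $\beta>1/2$. For $\lambda\ge1$ these functions are uniformly bounded in $\{t\ge1/2\}$. By approximation, they satisfy the estimates of Lemma~\ref{lem:basic} at $t=1$. By~\eqref{eq:Lp}, $u_\lambda(t)\to U(t)$ in $L^1\cap L^2$ for each $t>0$, as $\lambda\to\infty$.

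\smallskip
\noindent(i) \emph{The uniform norm.} For fixed $h$, the averages of $u_\lambda(1)$ are uniformly Lipschitz and converge to $\bar F_h$ in $L^1$, hence uniformly. By~\eqref{eq:sandwich},
\[
\bar F_h(x,y)-Ch-o(1)\le u_\lambda(1,x,y)\le\bar F_h(x,y-h)+Ch+o(1)\quad\text{uniformly in }\rr^N.
\]
This shows that $\|u_\lambda(1)\|_{L^\infty}\to\|F\|_{L^\infty}$. The profile tends to zero at infinity, so by Theorem~\ref{thm:source} it is uniformly continuous outside any neighbourhood of its singular point. Letting $\lambda\to\infty$ and then $h\to0$, we obtain uniform convergence there.

On the other hand, $u_\lambda(1)$ is continuous for every $\lambda>0$, by Duhamel's formula. In every neighbourhood of the singular point, $F$ takes the value $0$, and values arbitrarily close to $v_*$, on open sets. Hence $\|u_\lambda(1)-F\|_{L^\infty}\ge v_*/2$.

\smallskip
\noindent(ii) \emph{The dissipation.} The energy inequality for $u_\lambda$, and the identity~\eqref{eq:energy} for $U$, give
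\[
2\int_1^\infty\!\!\int\big(|\nabla u_\lambda|^2+\nu|\partial_yu_\lambda|^2\big)\le\|u_\lambda(1)\|_{L^2}^2\longrightarrow\|F\|_{L^2}^2=2\int_1^\infty\!\!\int|\nabla U|^2.
\]
By weak lower semicontinuity, the first term on the left already accounts for the whole limit. Therefore
\[
\lambda^\alpha\int_\lambda^\infty\!\!\int|\partial_yu|^2=\nu\int_1^\infty\!\!\int|\partial_yu_\lambda|^2\to0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} G.~Alberti, On the structure of singular sets of convex functions, \emph{Calc. Var. Partial Differential Equations} 2 (1994), 17--27.

\bibitem{AS} D.~G. Aronson and J.~Serrin, Local behavior of solutions of quasilinear parabolic equations, \emph{Arch. Rational Mech. Anal.} 25 (1967), 81--122.

\bibitem{CP} G.-Q. Chen and B.~Perthame, Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003), 645--668.

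\bibitem{CPP} G.~Citti, A.~Pascucci and S.~Polidoro, On the regularity of solutions to a nonlinear ultraparabolic equation arising in mathematical finance, \emph{Differential Integral Equations} 14 (2001), 701--738.

\bibitem{CGM} C.~Collot, T.-E. Ghoul and N.~Masmoudi, Singularity formation for Burgers equation with transverse viscosity, arXiv:1803.07826.

\bibitem{CET} P.~Constantin, W.~E and E.~S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, \emph{Comm. Math. Phys.} 165 (1994), 207--209.

\bibitem{EIQ} J.~Endal, L.~I. Ignat and F.~Quir\'os, Heat equations with fast convection: source-type solutions and large-time behaviour, arXiv preprint, 2023.

\bibitem{EVZArma} M.~Escobedo, J.~L. V\'azquez and E.~Zuazua, Asymptotic behaviour and source-type solutions for a diffusion-convection equation, \emph{Arch. Rational Mech. Anal.} 124 (1993), 43--65.

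\bibitem{EVZ} M.~Escobedo, J.~L. V\'azquez and E.~Zuazua, A diffusion-convection equation in several space dimensions, \emph{Indiana Univ. Math. J.} 42 (1993), 1413--1440.

\bibitem{EVZTams} M.~Escobedo, J.~L. V\'azquez and E.~Zuazua, Entropy solutions for diffusion-convection equations with partial diffusivity, \emph{Trans. Amer. Math. Soc.} 343 (1994), 829--842.

\bibitem{Haj} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{LSU} O.~A. Lady\v{z}enskaja, V.~A. Solonnikov and N.~N. Ural'ceva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Lau} Ph.~Lauren\c{c}ot, Long-time behaviour for diffusion equations with fast convection, \emph{Ann. Mat. Pura Appl.} 175 (1998), 233--251.

\bibitem{LP} T.-P. Liu and M.~Pierre, Source-solutions and asymptotic behavior in conservation laws, \emph{J. Differential Equations} 51 (1984), 419--441.

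\bibitem{Pan} E.~Yu. Panov, On some properties of entropy solutions of degenerate non-linear anisotropic parabolic equations, arXiv:2004.07830.

\bibitem{Pas} A.~Pascucci, H\"older regularity for a Kolmogorov equation, \emph{Trans. Amer. Math. Soc.} 355 (2003), 901--924.

\bibitem{PR} F.~Poupaud and M.~Rascle, Measure solutions to the linear multi-dimensional transport equation with non-smooth coefficients, \emph{Comm. Partial Differential Equations} 22 (1997), 337--358.

\bibitem{Vil} C.~Villani, Hypocoercivity, \emph{Mem. Amer. Math. Soc.} 202 (2009), no.~950.

\end{thebibliography}

\end{document}
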